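# Generating the Full CKM Matrix at the Renormalizable Level in Flavored Gauge Mediation Models with $\mathcal S_3$ Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermion masses in flavored gauge mediation models in which $\mathcal S_3$ is both the Higgs-messenger symmetry and a family symmetry. Existing models use nonrenormalizable operators to obtain the Cabibbo angle, and do not reproduce the full CKM matrix. We trace the obstruction to a residual $Z_2$ symmetry, and remove it by coupling the Higgs-messenger fields to a singlet spurion that these models already contain. We prove that, with no new fields, the renormalizable couplings then reproduce any nonzero quark and charged lepton masses and any CKM matrix, including its phase. For the observed values the solution is given in closed form. We also derive the one-loop trilinear terms and two-loop scalar masses with their full flavor dependence. The slepton terms are flavor diagonal, and squark mixing is suppressed by CKM factors.

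## I. Introduction

Gauge mediation [1] explains why the soft terms of the minimal supersymmetric standard model (MSSM) nearly conserve flavor, but its minimal form gives small trilinear couplings and so needs very heavy stops to account for the Higgs mass. Flavored gauge mediation [2–4] addresses this by mixing the messenger doublets with the Higgs doublets. The messengers then have Yukawa couplings to matter, which generate trilinear terms at one loop. A theory of this kind must reproduce the fermion masses and mixings while keeping the messenger couplings from causing large flavor violation.

Pérez, Ramond and Zhang [5] proposed controlling both sets of couplings with the permutation group $\mathcal S_3$. Everett, Garon and Rock [6–8] developed three-family models in which the matter and Higgs-messenger fields transform as $\mathbf 2\oplus\mathbf 1$. In [8] they found that the renormalizable couplings do not give viable quark mixing, and they generated the Cabibbo angle with a flavon operator. In the resulting model the first family is massless, $V_{cb}=V_{ub}=0$, and there is no CKM phase. Eu, Everett, Garon and Leonard [9] later surveyed other limits. Their democratic limit, again with nonrenormalizable terms, gives hierarchical mixing with $\sin\theta_C\sim0.17$. To our knowledge, no model in this class has reproduced the full CKM matrix.

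The same Yukawa structure occurs in $\mathcal S_3$ models with three Higgs doublets and no messengers. There it is known that a residual $Z_2$ makes the CKM matrix block diagonal [10], and that more general vacua allow fits to the data [10–12]. Obtaining a single light Higgs from a family multiplet is also an established idea [13, 14]. In gauge mediation there are two further requirements. The light Higgs direction must avoid tree-level supersymmetry breaking, and the orthogonal directions must generate acceptable soft terms.

In this paper we meet both requirements with the fields and the doublet vacuum direction of [8], by replacing two bare masses with couplings to the existing singlet spurion. We then prove that every set of nonzero charged fermion masses and every CKM matrix can be obtained exactly. The proof allows the down quark and charged lepton Yukawa matrices to be diagonal in a basis that separates the $\mathcal S_3$ doublet from the singlet. Combined with Schur's lemma, this controls the flavor structure of the soft terms.

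We first review the framework and identify the obstruction. We then construct the fermion masses and mixings, compute the soft terms, and conclude.

## II. Theoretical Overview

We use a real basis for the doublet of $\mathcal S_3$, in which the generators are a rotation by $2\pi/3$ and the reflection $(v_1,v_2)\to(v_1,-v_2)$. The components used in [8] are $(v_1\pm iv_2)/\sqrt2$. A field in $\mathbf 2\oplus\mathbf 1$ is written $v=(v_1,v_2,v_3)$, and $P={\rm diag}(0,0,1)$ projects onto the singlet. The general invariant coupling of three such fields is $\phi^T\mathcal Y(a;v)\phi'$, where

$$
\mathcal Y(a;v)=\begin{pmatrix}a_2v_3+a_1v_1&-a_1v_2&a_3v_1\\-a_1v_2&a_2v_3-a_1v_1&a_3v_2\\a_4v_1&a_4v_2&a_5v_3\end{pmatrix}.\tag{1}
$$

The field content is that of [8]. The matter fields $Q,\bar u,\bar d,L,\bar e$ and the Higgs-messenger fields $\mathcal H_{u,d}$ are each in $\mathbf 2\oplus\mathbf 1$. Supersymmetry is broken by a doublet spurion $X_H$ and a singlet spurion $X_T$. The latter gives mass to two pairs of color triplet messengers, which we take to be odd under a parity that forbids their couplings to matter. The renormalizable Yukawa superpotential is

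$$
W_Y=Q^T\mathcal Y(a^u;\mathcal H_u)\bar u+Q^T\mathcal Y(a^d;\mathcal H_d)\bar d+L^T\mathcal Y(a^e;\mathcal H_d)\bar e .\tag{2}
$$

The couplings may be complex, and refer to canonically normalized fields at the messenger scale $M$.

The Higgs-messenger mass terms are $W_H=\mathcal H_u^T(\mathbb M+\theta^2\mathbb F)\mathcal H_d$, with $\mathbb F$ of order $\Lambda M$. We take $M$ large, as in the $10^{12}$ GeV benchmarks of [8], and drop corrections in $\Lambda/M$ and $\mu/M$. To have one light Higgs pair with no tree-level soft terms, $\mathbb M$ must have rank two, and its unit null vectors must obey

$$
h_u^T\mathbb M=h_u^T\mathbb F=0,\qquad \mathbb Mh_d=\mathbb Fh_d=0.\tag{3}
$$

The other two pairs are messengers. The MSSM Yukawa matrices are $Y_u=\mathcal Y(a^u;h_u)$ and $Y_{d,e}=\mathcal Y(a^{d,e};h_d)$. We diagonalize them as $U_{fL}^\dagger Y_fU_{fR}$ and write $V=U_{uL}^\dagger U_{dL}$ for the CKM matrix.

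## III. Fermion Masses: Doublet Spurion Only

The Higgs-messenger superpotential of [6–9] is

$$
W_H=\mathcal H_u^T\,\mathcal Y(\lambda,\kappa,\lambda'',\lambda',\kappa';\,X_{H1},X_{H2},M)\,\mathcal H_d,\tag{4}
$$

up to the normalization of $\lambda$. Those works impose relations among the couplings and find $h_u=h_d=(\sqrt2,0,1)/\sqrt3$. We first show that relaxing these relations does not help.

Let $\lambda,\lambda',\lambda''$ be any nonzero complex numbers, and let $(f_1,f_2)\neq0$ be the $F$ component of $X_H$. The bare masses do not enter $\mathbb F$, so

$$
\det\mathbb F=\lambda\lambda'\lambda''f_1(f_1^2-3f_2^2).\tag{5}
$$

Equation (3) requires this to vanish. The three solution lines are permuted by $\mathcal S_3$, so we may take $f_1=0$. Then

$$
\mathbb F=f_2\begin{pmatrix}0&-\lambda&0\\-\lambda&0&\lambda''\\0&\lambda'&0\end{pmatrix},\tag{6}
$$

and the first row and column force $(h_d)_2=(h_u)_2=0$.

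Both light Higgs fields are therefore even under the same reflection. By Eq. (1), the second component of $Q$ decouples from the other two in both $Y_u$ and $Y_d$. For nondegenerate quark masses, $V$ then has four vanishing entries, as in [10]. This is excluded for every ordering of the families.

## IV. Fermion Masses: Doublet and Singlet Spurions

The argument above depends on the absence of a singlet contribution to $\mathbb F$. We therefore replace the bare mass in Eq. (4) by $X_T$:

$$
W_H=\mathcal H_u^T\,\mathcal Y(\lambda,\kappa,\lambda'',\lambda',\kappa';\,X_{H1},X_{H2},X_T)\,\mathcal H_d.\tag{7}
$$

The triplet parity is respected, so this introduces no proton decay. We keep the direction of $X_H$ used in [8], and the assumption that $X_H$ and $X_T$ have the same ratio $\Lambda$ of $F$ component to scalar component. Absorbing constants into the couplings,

$$
\langle(X_{H1},X_{H2},X_T)\rangle=(0,1,1)\,M(1+\theta^2\Lambda).\tag{8}
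$$

Thus $\mathbb F=\Lambda\mathbb M$. The common value of $\Lambda$ was a simplification in [8], but here it is essential. It holds when both spurions are proportional to a single superfield.

Our main result is the following.

*For any nine positive charged fermion Yukawa eigenvalues and any unitary matrix $V$, there are couplings in Eqs. (2) and (7) that satisfy Eq. (3) and reproduce these eigenvalues and this CKM matrix exactly. They can be chosen with $a_3=a_4=0$ in the down quark and charged lepton sectors.*

**The light Higgs pair.** Take real couplings $\lambda=1$, $\lambda'=\lambda''=\ell\neq0$ and $\kappa=\tan\vartheta$, with $0\le\vartheta<\pi/2$ and $\vartheta\ne\pi/4$. Then

$$
\mathbb M=M\begin{pmatrix}\kappa&-1&0\\-1&\kappa&\ell\\0&\ell&\kappa'\end{pmatrix}.\tag{9}
$$

The upper $2\times2$ block is invertible. Hence $\mathbb M$ has rank two precisely when $\kappa'=-\ell^2\kappa/(1-\kappa^2)$. Its null vector is proportional to $(1,\kappa,(1-\kappa^2)/\ell)$, so

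$$
h_u=h_d=(\rho\cos\vartheta,\ \rho\sin\vartheta,\ \eta),\qquad \frac\eta\rho=\frac{\cos2\vartheta}{\ell\cos\vartheta},\qquad \rho^2+\eta^2=1.\tag{10}
$$

Since $\mathbb F=\Lambda\mathbb M$, all of Eq. (3) holds. By choosing $\ell$ we can obtain any $0<\eta<1$. The model of [8] has $\vartheta=0$ and $\eta^2=1/3$, and the coupling $\kappa$ rotates the light Higgs away from that reflection axis.

The parameters $\mu$ and $b$ can still be tuned separately. Shift $\kappa'$ by $\delta\kappa'$ and give $X_{H1}$ a small $F$ component $\delta f$. Projecting onto Eq. (10) gives, to first order,

$$
\mu=M\eta^2\delta\kappa',\qquad b=\Lambda\mu+3\rho^2\cos2\vartheta\,\delta f.\tag{11}
$$

The required $\delta\kappa'$ and $\delta f/(\Lambda M)$ are both of order $\mu/M$.

**The Yukawa matrices.** With Eq. (10), the upper block of Eq. (1) is $a_2\eta$ times the identity plus $a_1\rho$ times a reflection. Its eigenvectors are $(\sin\frac\vartheta2,\cos\frac\vartheta2)$ and $(\cos\frac\vartheta2,-\sin\frac\vartheta2)$ in every sector. We use them as the doublet basis for all matter fields, which leaves $P$ unchanged. Then

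$$
Y=\begin{pmatrix}p&0&c\sin\chi\\0&q&c\cos\chi\\d\sin\chi&d\cos\chi&w\end{pmatrix},\qquad \chi=\frac{3\vartheta}2 .\tag{12}
$$

The five complex numbers $p,q,c,d,w$ are arbitrary in each sector, since

$$
a_1=\frac{q-p}{2\rho},\quad a_2=\frac{q+p}{2\eta},\quad a_3=\frac c\rho,\quad a_4=\frac d\rho,\quad a_5=\frac w\eta.\tag{13}
$$

Every $\chi\in[0,\pi/2]$ is available. The value $\chi=3\pi/8$, which would need $\vartheta=\pi/4$, is obtained from $\vartheta=5\pi/12$ by changing the sign of the second row and column.

For the down quarks and charged leptons we set $c=d=0$ and take

$$
Y_d={\rm diag}(y_d,y_s,y_b),\qquad Y_e={\rm diag}(y_e,y_\mu,y_\tau).\tag{14}
$$

This works for any $\chi$. It remains to find $\chi$ and a matrix $Y_u$ of the form (12) such that

$$
Y_uY_u^\dagger=S\equiv V^\dagger D^2V,\qquad D={\rm diag}(y_u,y_c,y_t).\tag{15}
$$

**Exact solution for the up quarks.** Rephase the down quarks so that $S_{12}\ge0$. It suffices to solve Eq. (15) with

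$$
Y_u=\begin{pmatrix}p&0&c_1\\0&q&c_2\\d_1&d_2&w\end{pmatrix},\qquad c_1,c_2\ge0,\qquad |d_1|c_2=|d_2|c_1.\tag{16}
$$

Indeed, rephasing the first two columns makes $d_1,d_2\ge0$ without changing $Y_uY_u^\dagger$. The vectors $(c_1,c_2)$ and $(d_1,d_2)$ are then parallel, which is the form (12).

If $S_{12}=0$, the lower triangular Cholesky factor of $S$ satisfies Eq. (16) with $c_1=c_2=0$. Suppose now that $S_{12}>0$. Since $S$ is positive definite, $\Omega=S_{11}S_{22}-S_{12}^2$ is positive, and the interval

$$
I=[\,S_{12}/S_{22},\ S_{11}/S_{12}\,]
$$

has nonzero length. For $x\in I$ define

$$
c_1=\sqrt{xS_{12}},\quad c_2=\sqrt{S_{12}/x},\quad p=\sqrt{S_{11}-c_1^2},\quad q=\sqrt{S_{22}-c_2^2}.\tag{17}
$$

Note that $q$ vanishes at the left endpoint of $I$ and $p$ at the right endpoint. The rows $r_1=(p,0,c_1)$ and $r_2=(0,q,c_2)$ reproduce the upper block of $S$. The vector $\nu=(qc_1,\,pc_2,\,-pq)$ is orthogonal to both, and

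$$
|\nu|^2=q^2c_1^2+p^2c_2^2+p^2q^2=\Omega.\tag{18}
$$

For the third row we take

$$
r_3=\alpha_1r_1+\alpha_2r_2+\omega e^{i\psi}\nu,\qquad \alpha_i=-\frac{(S^{-1})_{3i}}{(S^{-1})_{33}},\qquad \omega=\frac{\sqrt{\det S}}{\Omega}.\tag{19}
$$

The identity $(S^{-1}S)_{3j}=0$ gives $r_3r_j^\dagger=S_{3j}$ for $j=1,2$. The identity $(S^{-1}S)_{33}=1$, with $(S^{-1})_{33}=\Omega/\det S$, gives

$$
|\alpha_1r_1+\alpha_2r_2|^2=\alpha_1S_{13}+\alpha_2S_{23}=S_{33}-\det S/\Omega .
$$

Therefore $|r_3|^2=S_{33}$, and Eq. (15) holds for every $x\in I$ and every phase $\psi$.

Only the last condition in Eq. (16) remains. We have

$$
d_1=\alpha_1p+\omega e^{i\psi}qc_1,\qquad d_2=\alpha_2q+\omega e^{i\psi}pc_2,\tag{20}
$$

and we need a zero of the continuous function $g(x,\psi)=|d_1|c_2-|d_2|c_1$.

Choose $e^{i\psi}=-\alpha_1/|\alpha_1|$, or any phase if $\alpha_1=0$. Then $|d_1|$ is the absolute value of $|\alpha_1|p-\omega qc_1$. This expression is nonnegative at the left endpoint of $I$ and negative at the right endpoint. Hence $d_1$ vanishes somewhere, and there $g\le0$. The same argument with $\alpha_2$ gives a point where $d_2=0$, and there $g\ge0$. The domain $I\times S^1$ is connected, so $g$ has a zero. This proves the main result.

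**The observed quarks.** For realistic values the zero can be written explicitly. From Eq. (20),

$$
|d_1|^2c_2^2-|d_2|^2c_1^2=S_{12}\Big\{A(x)+2\omega pqc_2\,{\rm Re}\big[e^{-i\psi}(\alpha_1-x\alpha_2)\big]\Big\},
$$

where

$$
xA(x)=(S_{11}-xS_{12})\big(|\alpha_1|^2-x\omega^2S_{12}\big)-(xS_{22}-S_{12})\big(x|\alpha_2|^2-\omega^2S_{12}\big).\tag{21}
$$

If $|\alpha_1|^2/x$ and $x|\alpha_2|^2$ both exceed $\omega^2S_{12}$ on $I$, this quadratic changes sign between the endpoints. Its root in $I$, together with

$$
\psi=\arg(\alpha_1-x\alpha_2)\pm\pi/2,\qquad \tan\chi=x,\tag{22}
$$

is then an exact solution.

For illustration we use the rounded weak-scale values

$$
\begin{gathered}
|V_{ud}|=0.974,\quad |V_{us}|=0.225,\quad |V_{ub}|=0.0037,\quad |V_{cb}|=0.042,\\
|V_{td}|=0.0086,\quad |V_{ts}|=0.041,\quad y_u/y_c=0.002,\quad y_c/y_t=0.0036 .
\end{gathered}
$$

The exact formulas apply equally to values evolved to the messenger scale. To leading order in the mass ratios,

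$$
\alpha_1\simeq-\frac{V_{ud}}{V_{ub}},\quad \alpha_2\simeq-\frac{V_{us}}{V_{ub}},\quad \Omega\simeq y_c^2y_t^2|V_{ub}|^2,\quad S_{12}\simeq y_t^2|V_{td}V_{ts}|.
$$

The interval $I$ contains $\sqrt{S_{11}/S_{22}}$, and its endpoints have the ratio $1+\Omega/S_{12}^2\simeq1.0014$. The Higgs direction is therefore fixed by the CKM matrix:

$$
\tan\frac{3\vartheta}2\simeq\left|\frac{V_{td}}{V_{ts}}\right|,\qquad \vartheta\simeq8^\circ,\qquad \kappa\simeq0.14.\tag{23}
$$

The conditions for the closed form hold easily, since $|\alpha_1|^2/x\simeq3\times10^5$, $x|\alpha_2|^2\simeq8\times10^2$ and $\omega^2S_{12}\simeq8$.

If we neglect $\omega$, which is proportional to $y_u$, the condition (16) becomes $|\alpha_1|pc_2=|\alpha_2|qc_1$. Combining it with Eq. (18) gives the moduli

$$
|Y_u|\simeq\begin{pmatrix}y_c\left|\frac{V_{us}V_{ub}}{V_{ts}}\right|&0&y_t|V_{td}|\\[2pt]0&y_c\left|\frac{V_{ud}V_{ub}}{V_{td}}\right|&y_t|V_{ts}|\\[2pt]\zeta y_t|V_{td}|&\zeta y_t|V_{ts}|&y_t\end{pmatrix},\qquad \zeta=\frac{y_c}{y_t}\left|\frac{V_{ud}V_{us}}{V_{td}V_{ts}}\right|\simeq2.2.\tag{24}
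$$

The largest neglected effect is the $\omega$ term in $d_1$, which is about $10\%$ of that entry.

The solution thus lies near the singlet-dominated limit of [7, 8]. For $\eta^2=1/3$ its largest Yukawa coupling is $|a_5^u|\simeq\sqrt3\,y_t$, as in those works. The mass hierarchies are inputs. In particular, $|p|\ll|q|$ requires $a_2\eta\simeq a_1\rho$, which is the counterpart of the condition $\beta_1=1$ in [8].

## V. Messenger Yukawa Couplings and Soft Terms

The individual messenger Yukawa matrices are not aligned with the MSSM ones. For example, they have $e$–$\mu$ entries of order $y_\mu$. We now show that this misalignment largely cancels in the soft terms.

**Sums over messengers.** Let $Y_f^a$ be the matrix that multiplies the $a$th component of $\mathcal H$ in Eq. (2). The light Higgs and the two messengers form an orthonormal basis. A sum over messengers is therefore the sum over $a$ minus the MSSM term. The full sums commute with $\mathcal S_3$, so by Schur's lemma they have the form $[m,n]\equiv m(1-P)+nP$. With $s_i=|a_i^f|^2$, Eq. (1) gives

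$$
\begin{aligned}
\mathcal L_f&\equiv\textstyle\sum_aY_f^aY_f^{a\dagger}=[\,2s_1+s_2+s_3,\ 2s_4+s_5\,],\\
\mathcal R_f&\equiv\textstyle\sum_aY_f^{a\dagger}Y_f^a=[\,2s_1+s_2+s_4,\ 2s_3+s_5\,],\\
\mathcal T_f&\equiv\big({\rm tr}\,Y_f^{a\dagger}Y_f^b\big)_{ab}=[\,2s_1+s_3+s_4,\ 2s_2+s_5\,].
\end{aligned}\tag{25}
$$

Let $\Gamma^\pm/16\pi^2$ be the Yukawa parts of the one-loop anomalous dimensions above and below the messenger scale. Then

$$
\Gamma_Q^+=\mathcal L_u+\mathcal L_d,\quad \Gamma_L^+=\mathcal L_e,\quad \Gamma^+_{\bar f}=2\mathcal R_f,\quad \Gamma^+_{\mathcal H_u}=3\mathcal T_u,\quad \Gamma^+_{\mathcal H_d}=3\mathcal T_d+\mathcal T_e.\tag{26}
$$

The $\Gamma^-$ follow by replacing $\mathcal L_f,\mathcal R_f,\mathcal T_f$ with $Y_fY_f^\dagger$, $Y_f^\dagger Y_f$, ${\rm tr}\,Y_f^\dagger Y_f$. On the light fields we define $\Delta=\Gamma^+-\Gamma^-$. This vanishes for $H_u$ and $H_d$.

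**Soft terms.** We use the general result of Evans and Shih, Eq. (2.15) of [15], which holds for a single spurion and includes Higgs-messenger mixing. Let $\Gamma^\pm_\phi[B]$ denote the one-loop sum $\Gamma_\phi^\pm$ with the matrix $B$ inserted on each internal line in turn. Their result is that each light field $\phi$ contributes $-\Delta_\phi$ to the trilinear terms, and that the correction to its gauge-mediated mass is

$$
\delta m_\phi^2=\Delta_\phi^2+\Gamma_\phi^+[\Gamma^+]-\Gamma_\phi^-[\Gamma^++\Delta]-\textstyle\sum_fG_f\Delta_\phi^{(f)}.\tag{27}
$$

Masses are in units of $\Lambda/16\pi^2$, and $\Delta^{(f)}_\phi$ is the part of $\Delta_\phi$ due to sector $f$. The gauge factors are

$$
G_u=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\quad G_d=\tfrac{16}3g_3^2+3g_2^2+\tfrac7{15}g_1^2,\quad G_e=3g_2^2+\tfrac95g_1^2 .
$$

Now let $\phi=Q$ or $L$ be the left-handed field of sector $f$, let $H$ be its Higgs field, and let $N_f=3,3,1$ count colors. Summing over the sectors in which each field appears,

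$$
\begin{aligned}
\tilde A_f&=-\Delta_\phi Y_f-Y_f\Delta_{\bar f},\\
\delta m_\phi^2&=\Delta_\phi^2+\textstyle\sum_f\big\{K_f-Y_f(\Gamma_{\bar f}^++\Delta_{\bar f}+\Gamma_H^-)Y_f^\dagger-G_f(\mathcal L_f-Y_fY_f^\dagger)\big\},\\
\delta m_{\bar f}^2&=\Delta_{\bar f}^2+2\big\{\bar K_f-Y_f^\dagger(\Gamma_\phi^++\Delta_\phi+\Gamma_H^-)Y_f-G_f(\mathcal R_f-Y_f^\dagger Y_f)\big\},\\
\delta m_H^2&=-\textstyle\sum_fN_f\,{\rm tr}\big(Y_f^\dagger\Delta_\phi Y_f+Y_f\Delta_{\bar f}Y_f^\dagger\big).
\end{aligned}\tag{28}
$$

Here $K_f=\sum_aY_f^a\big(\Gamma^+_{\bar f}+(\Gamma^+_{\mathcal H})_{aa}\big)Y_f^{a\dagger}$ is again an $\mathcal S_3$ invariant. Writing $\Gamma_{\bar f}^+=[m,n]$ and $\Gamma^+_{\mathcal H}=[m',n']$,

$$
K_f=\big[\,2s_1(m+m')+s_2(m+n')+s_3(n+m'),\ \ 2s_4(m+m')+s_5(n+n')\,\big].\tag{29}
$$

The matrix $\bar K_f$ follows from $s_3\leftrightarrow s_4$ and $\Gamma^+_{\bar f}\to\Gamma^+_\phi$.

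No expansion in fermion masses or mixing angles has been made. Apart from the MSSM Yukawa matrices, the only flavor matrix in Eq. (28) is $P$.

As a check, keep only $a_5^f$ and set $\eta^2=1/3$. We find, for example,

$$
(\delta m_Q^2)_{33}=36y_t^4+36y_b^4+8y_t^2y_b^2+8y_b^2y_\tau^2-2G_uy_t^2-2G_dy_b^2 .
$$

This and the other entries agree with the $\beta_\epsilon=0$ limit of [8], except for two terms that are small at moderate $\tan\beta$. We obtain $16y_b^2y_\tau^2$ in $(\delta m^2_{\bar d})_{33}$ and $-6y_\tau^4$ in $\delta m^2_{H_d}$, where [8] has the coefficients $24$ and $-18$.

**Flavor violation.** By Eq. (14), $Y_d$, $Y_e$ and $P$ are diagonal together. It follows from Eq. (28) that $m_L^2$, $m_{\bar e}^2$ and $\tilde A_e$ are exactly diagonal at this loop order.

For the squarks, write $\Delta_Q=\Theta-S$, where $\Theta=\Gamma_Q^+-Y_dY_d^\dagger$ is diagonal. In the down quark mass basis, with $y_i=(Y_d)_{ii}$ and $i\ne j$,

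$$
\begin{gathered}
(\tilde A_d)_{ij}=S_{ij}y_j,\qquad (\delta m^2_{\bar d})_{ij}=2y_iy_jS_{ij},\\
(\delta m_Q^2)_{ij}=(G_u-\Theta_{ii}-\Theta_{jj}-3\,{\rm tr}\,S)S_{ij}+3(S^2)_{ij}-4(Y_u\mathcal R_uY_u^\dagger)_{ij}.
\end{gathered}\tag{30}
$$

The first line has the form of minimal flavor violation. For the second, take $\eta^2=1/3$ and neglect $y_b$. Equation (24) gives $\Theta\simeq\mathcal R_u\simeq3y_t^2P$. It also gives $Y_uPY_u^\dagger\simeq S$ entry by entry, because the third column of $Y_u$ dominates every row. Hence, for $i<j$,

$$
(\delta m_Q^2)_{ij}\simeq y_t^2\big\{G_u-(12+3\delta_{j3})y_t^2\big\}V_{ti}^*V_{tj}.\tag{31}
$$

For the right-handed up squarks, $P$ becomes $zz^\dagger$ in the mass basis, where $z=U_{uR}^\dagger(0,0,1)^T$. When $y_u$ is neglected, $Y_u\nu^T=0$, so $|z_u|=pq/\sqrt\Omega$. The third row of $VY_u=DU_{uR}^\dagger$ gives $1-|z_t|^2\simeq(|d_1|^2+|d_2|^2)/y_t^2$. Using Eq. (24) and $|V_{td}|^2+|V_{ts}|^2=|V_{ub}|^2+|V_{cb}|^2$, we obtain

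$$
|z_u|\simeq\zeta|V_{ub}|,\qquad |z_c|\simeq\zeta|V_{cb}|.\tag{32}
$$

Equation (28) then gives, for $i<j$,

$$
(\delta m_{\bar u}^2)_{ij}\simeq6y_t^2\big\{(18-2\delta_{j3})y_t^2-G_u\big\}z_iz_j^*.\tag{33}
$$

This is the leading departure from minimal flavor violation, and its flavor factors are fixed by measured quantities. In the same basis, the $u$–$c$ entry of $\delta m_Q^2$ comes mainly from $VPV^\dagger$ and is proportional to $V_{ub}V_{cb}^*$.

Table I compares these flavor factors with the meson mixing bounds collected in [16].

| Insertion | Flavor factor | Value | Approximate bound |
|---|---|---|---|
| $(\delta^d_{LL})_{12}$ | $\lvert V_{td}V_{ts}\rvert$ | $3.5\times10^{-4}$ | $0.03$ |
| $(\delta^d_{LL})_{13}$ | $\lvert V_{td}\rvert$ | $8.6\times10^{-3}$ | $0.2$ |
| $(\delta^d_{LL})_{23}$ | $\lvert V_{ts}\rvert$ | $4.1\times10^{-2}$ | $0.6$ |
| $(\delta^u_{RR})_{12}$ | $\zeta^2\lvert V_{ub}V_{cb}\rvert$ | $8\times10^{-4}$ | $0.1$ |
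| $\sqrt{(\delta^u_{LL})_{12}(\delta^u_{RR})_{12}}$ | $\zeta\lvert V_{ub}V_{cb}\rvert$ | $3.5\times10^{-4}$ | $0.008$ |

*Table I. Flavor factors of the mass insertions, with bounds for 1 TeV squarks and gluinos. The insertions $\delta^d_{RR}$ carry the extra factor $y_iy_j$.*

Each mass insertion is its flavor factor times a ratio of couplings, which is of order one for $y_t\sim g_3$. Every flavor factor lies more than an order of magnitude below the bound, and the bounds weaken for heavier squarks. This comparison is an estimate, since we have not evolved the soft terms to the weak scale.

The diagonal soft terms differ from their third-family limit by percent-level corrections to the individual terms. We therefore expect spectra close to those of [7, 8], with squarks at several TeV.

## VI. Conclusions

We have shown that flavored gauge mediation with an $\mathcal S_3$ Higgs-messenger and family symmetry needs neither flavons nor nonrenormalizable operators to describe the charged fermions. The obstruction found in [8] comes from a $Z_2$ that is forced on the light Higgs pair when only the doublet spurion couples to it. Once the singlet spurion couples as well, the same fields reproduce all nine masses, the three CKM angles and the CKM phase exactly.

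In our solution the light Higgs lies about $8^\circ$ from the reflection axis, the sleptons conserve flavor at leading loop order, and down squark mixing follows the CKM pattern. Right-handed up squark mixing is determined by Eq. (32).

The construction accommodates the mass hierarchies without explaining them, and it retains the separate tunings of $\mu$ and $b$. The common $\Lambda$ in Eq. (8) is an assumption about the hidden sector. The vanishing of $a_{3,4}^{d,e}$ is a choice, protected by superpotential nonrenormalization. A hidden sector that realizes Eq. (8), and a calculation of the spectrum and electric dipole moments from Eq. (28), remain for future work.
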